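\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defin}[teo]{Definition}
\newtheorem{lemma}[teo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\overline{\lambda}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\title[A duality proof for space-dependent nonlocal operators]
{A duality proof of well-posedness for nonlocal equations with space-dependent operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buccheri and Stefanelli proved that the elliptic and parabolic Dirichlet problems for a fractional laplacian with variable integration domain have unique viscosity solutions. We give a short, self-contained proof. The Hahn--Banach theorem and Kato's inequality produce smooth approximate solutions. These converge by the classical maximum principle, and using them as test functions gives uniqueness. Neither Perron's method nor sup-convolutions are needed. We also recover the theorems on the first eigenvalue and on the long-time behavior, with an elementary compactness argument in place of H\"older regularity theory.
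\end{abstract}

\maketitle

\section{Introduction}

The fractional laplacian lets every point interact with the whole space. In several models, a point $x$ of a bounded open set $\Omega\subset\R^N$ interacts only with a measurable subset $\Omega(x)\subset\Omega$. This leads to the operator
\begin{equation}\label{op}
Lu(x)=h(x)u(x)+p.v.\int_{\Omega(x)}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy,\qquad s\in(0,1),
\end{equation}
whose viscosity theory is due to Buccheri and Stefanelli \cite{BS}. The purpose of this note is to give a simpler proof of their results.

We keep their hypotheses. Write $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $B_r=B_r(0)$. For some $0<\alpha\le\beta$ and $\zeta\in(0,1/2)$, and for all $x\in\Omega$,
\begin{gather}
h\in C(\Omega),\qquad \alpha d^{-2s}\le h\le\beta d^{-2s},\label{H}\\
\lim_{y\to x}|\Omega(y)\triangle\Omega(x)|=0,\label{cont}\\
(\Omega(x)-x)\cap B_{\zeta d(x)}=\Sigma\cap B_{\zeta d(x)}.\label{loc}
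\end{gather}
Here $\Sigma\subset\R^N$ is a fixed open set such that, for some $\kappa>0$,
\begin{equation}\label{Sigma}
\Sigma=-\Sigma,\qquad |\Sigma\cap(B_{2r}\setminus B_r)|\ge\kappa|B_{2r}\setminus B_r|\quad\text{for all }r>0.
\end{equation}

The basic result of \cite{BS} is the unique solvability of the \emph{elliptic problem}
\begin{equation}\label{ell}
Lu=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
for right-hand sides satisfying
\begin{equation}\label{F}
f\in C(\Omega),\qquad |f|\le Cd^{\eta_f-2s}\quad\text{for some }\eta_f\in(0,2s),
\end{equation}
and of the \emph{parabolic problem}
\begin{equation}\label{par}
\begin{cases}
\partial_tu+L_tu=f&\text{in }Q_T=(0,T)\times\Omega,\\
u=0&\text{on }(0,T)\times\partial\Omega,\\
u(0,\cdot)=u_0&\text{in }\Omega.
\end{cases}
\end{equation}
The operator $L_t$ is given by \eqref{op} with time-dependent data $h(t,x)$ and $\Omega(t,x)$. The same paper identifies the first eigenvalue through the problem
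\begin{equation}\label{eig}
Lu=\lambda u+f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
and proves exponential convergence to equilibrium for \eqref{par}. We reprove all five theorems of \cite[Section 2]{BS}.

Our proof rests on one fact, Lemma \ref{density}. In the elliptic case, it provides functions
\[
\varphi_n\in C_c^\infty(\Omega)\quad\text{with}\quad |L\varphi_n-f|\le h/n.
\]
Since $L1=h$, evaluation at a maximum point gives $|\varphi_n-\varphi_m|\le1/n+1/m$, and the limit is a viscosity solution. Since $\varphi_n$ is smooth, the very definition of a viscosity solution $u$ gives $|u-\varphi_n|\le1/n$, which is uniqueness. Thus we never have to compare two nonsmooth functions. The same argument covers the parabolic problem.

\subsection{Relation with applications}
Two examples motivate \eqref{op} in \cite{BS}. In the diffusion limit of a kinetic equation with absorbing boundary \cite{AS}, the set $\Omega(x)$ is the part of $\Omega$ visible from $x$. In peridynamics \cite{Si}, it is a ball around $x$, whose radius may vary in a heterogeneous body. In the latter case the kernel need not be symmetric in $x$ and $y$. We use no such symmetry, and no regularity of $\partial\Omega$.

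\subsection{Existing literature}
The usual route to well-posedness for nonlocal equations is a comparison principle for semicontinuous functions, as in \cite{BI,GMS}, followed by Perron's method; see \cite{STT} for a recent instance. This is the route of \cite{BS}, which contains the only proof of these theorems known to us. It requires a localized notion of solution, stability under half-relaxed limits, sup- and inf-convolutions, an equation for the difference of two semisolutions, and the Perron construction with barriers at the boundary and at the initial time. For the eigenvalue, it also uses restriction of the operator to subdomains, a refined maximum principle, and the H\"older estimates of \cite{Mou,SS}. None of these steps is needed here, and we quote only textbook measure theory and functional analysis. On the other hand, our method depends on linearity, and it does not yield the auxiliary H\"older estimate of \cite{BS}.

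The ingredients have well-known precedents. Combining a maximum principle with a dense range is the Hille--Yosida scheme \cite[Chapter 4]{EK}. Costantini and Kurtz \cite{CK}, working with a notion of solution from \cite{FK}, showed abstractly that a range condition implies comparison for viscosity solutions. Proving that a range is dense by mollifying an element of its annihilator and passing to the absolute value is Kato's idea \cite{Ka}. See also \cite{CJ} for the $L^1$ theory of nonlocal Fokker--Planck operators, and \cite{FR} for smooth approximation of nonlocal viscosity solutions. What we add is the observation that \eqref{H} and \eqref{loc} allow a short verification of a weighted range condition, for both problems at once.

The spectral argument is a version of the Krein--Rutman theorem \cite{KR}, proved here directly. Obtaining compactness by convolution with a truncated nonintegrable kernel goes back, in $L^2$, to Jarohs and Weth \cite{JW}; see \cite{JKW} for related continuity estimates. From \cite{BS} we borrow four ideas: the computation in Lemma \ref{barrier}, the propagation of zeros in Lemma \ref{strong}, the construction of the eigenfunction by normalizing solutions that blow up, and the use of a supersolution with separated variables in Section \ref{asym}.

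\section{Statement of the main results}

We write $\|\cdot\|$ for the supremum norm, $C_0(U)$ for the closure of $C_c(U)$ in this norm, and $D$ for the diameter of $\Omega$. To treat both problems together, we set
\[
\begin{array}{llll}
P=L,&Q=\Omega,&\Gamma=\partial\Omega&\text{(elliptic case)},\\[1mm]
P=\partial_t+L_t,&Q=Q_T,&\Gamma=([0,T)\times\Ob)\setminus Q_T&\text{(parabolic case)}.
\end{array}
\]
Points of $Q$ are denoted by $X$.

\begin{defin}[Viscosity solutions]
A bounded upper semicontinuous function $u$ on $Q$ is a \emph{subsolution} of $Pu=f$ if $P\psi(X)\le f(X)$ whenever $\psi\in C^2(Q)$ touches $u$ from above at $X$, that is, $\psi\ge u$ in $Q$ and $\psi(X)=u(X)$. A function $u$ is a \emph{supersolution} if $-u$ is a subsolution with right-hand side $-f$. A \emph{viscosity solution} of \eqref{ell} or \eqref{par} is a function in $C(Q\cup\Gamma)$ that is both a sub- and a supersolution and takes the prescribed values on $\Gamma$.
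\end{defin}

For \eqref{eig}, the definition is applied with right-hand side $\lambda u+f$. Equivalently, one replaces $h$ by $h-\lambda$.

\begin{teo}[Elliptic problem]\label{T1}
Assume \eqref{H}--\eqref{Sigma} and \eqref{F}. Then \eqref{ell} has exactly one viscosity solution $u$, and $|u|\le Cd^\eta$ for some $C,\eta>0$.
\end{teo}

In the statements involving the first eigenvalue, $\Omega$ is connected. This is implicit in the proof of \cite[Lemma 5.1]{BS} and cannot be omitted. Indeed, on two distant congruent balls, with $\Omega(x)=B_{\zeta d(x)}(x)$ and $h=d^{-2s}$, the problem decouples and the first eigenvalue is double.

\begin{teo}[First eigenvalue]\label{T2}
Assume \eqref{H}--\eqref{Sigma}, with $\Omega$ connected. There is exactly one $\lb\in\R$ for which \eqref{eig}, with $\lambda=\lb$ and $f=0$, has a viscosity solution $\phi$ that is positive in $\Omega$. One has $\lb>0$, and every solution of this problem is a multiple of $\phi$. Moreover, if $0\le f\not\equiv0$ satisfies \eqref{F}, then $\lb=\sup E_f$, where
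\[
E_f=\{\lambda\in\R:\ \eqref{eig}\text{ has a viscosity solution that is positive in }\Omega\}.
\]
\end{teo}

\begin{teo}[Solvability below the first eigenvalue]\label{T3}
In the setting of Theorem \ref{T2}, problem \eqref{eig} has exactly one viscosity solution for each $\lambda<\lb$ and each $f$ satisfying \eqref{F}. If $0\le f\not\equiv0$, then $E_f=(-\infty,\lb)$.
\end{teo}

For the parabolic problem, the hypotheses are as follows. For all $(t,x)\in Q_\infty$,
\begin{equation}\label{P1}
h\in C(Q_\infty),\quad \alpha d^{-2s}\le h\le\beta d^{-2s},\quad
\lim_{(\tau,y)\to(t,x)}|\Omega(\tau,y)\triangle\Omega(t,x)|=0.
\end{equation}
For each finite $T$ there is $\zeta=\zeta_T\in(0,1/2)$ such that
\begin{equation}\label{P2}
(\Omega(t,x)-x)\cap B_{\zeta d(x)}=\Sigma\cap B_{\zeta d(x)}\quad\text{for all }(t,x)\in Q_T.
\end{equation}
Finally, for some $\eta_1\in(0,2s)$,
\begin{equation}\label{P3}
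f\in C(Q_\infty),\quad u_0\in C(\Omega),\quad |f|\le Cd^{\eta_1-2s},\quad |u_0|\le Cd^{\eta_1}.
\end{equation}

\begin{teo}[Parabolic problem]\label{T4}
Assume \eqref{Sigma} and \eqref{P1}--\eqref{P3}, and let $T\in(0,\infty]$. Then \eqref{par} has exactly one viscosity solution $u\in C([0,T)\times\Ob)\cap L^\infty(Q_T)$.
\end{teo}

\begin{teo}[Long-time behavior]\label{T5}
Let the hypotheses of Theorems \ref{T1}, \ref{T2}, and \ref{T4} hold, with $\zeta_T$ independent of $T$. Suppose that, for some $\lambda<\lb$ and $\eta_2\in(0,2s)$,
\begin{equation}\label{decay}
\begin{aligned}
|f(t,x)-f(x)|+|h(t,x)-h(x)|&\le Cd(x)^{\eta_2-2s}e^{-\lambda t},\\
|\Omega(t,x)\triangle\Omega(x)|&\le Cd(x)^{N+\eta_2}e^{-\lambda t}.
\end{aligned}
\end{equation}
Let $u$ solve \eqref{par} with $T=\infty$, and let $v$ solve \eqref{ell}. Then there are $C,\eta>0$ such that $|u(t,x)-v(x)|\le Cd(x)^\eta e^{-\lambda t}$ in $Q_\infty$.
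\end{teo}

\section{Preliminary material}

\subsection{Splitting the operator}\label{splitting}
Let $k(z)=\one_\Sigma(z)|z|^{-N-2s}$. For $r>0$, set
\begin{align*}
A_r\psi(x)&=\frac12\int_{B_r}\big(2\psi(x)-\psi(x+z)-\psi(x-z)\big)k(z)\,dz,\\
J_r\psi(x)&=\int_{\Omega(x)\setminus B_r(x)}\frac{\psi(y)}{|x-y|^{N+2s}}\,dy.
\end{align*}
The operator $A_r$ commutes with translations, and $J_r$ preserves order. With $C=C(N,s)$,
\begin{equation}\label{bounds}
|A_r\psi(x)|\le Cr^{2-2s}\sup_{B_r(x)}|\nabla^2\psi|,\qquad |J_r\psi|\le Cr^{-2s}\|\psi\|.
\end{equation}
By \eqref{loc} and $\Sigma=-\Sigma$, every bounded $\psi\in C^2(\Omega)$ satisfies
\begin{equation}\label{split}
L\psi=A_r\psi+(h+J_r1)\psi-J_r\psi
\end{equation}
at all points $x$ with $r\le\zeta d(x)$. The same holds for $L_t$ at each fixed time, and we keep the same notation. We record two consequences.

\smallskip
(a) \emph{If $\psi\in C^2(Q)$ is bounded (on bounded time intervals), then $P\psi$ is continuous.} Indeed, near a given point we may use \eqref{split} with $r$ fixed. Then $A_r\psi$ is continuous by dominated convergence. The integrands of $J_r\psi$ and $J_r1$ are bounded and depend continuously in measure on the point, by \eqref{cont} or \eqref{P1}.

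\smallskip
(b) \emph{Let $K$ be a compact subset of $\Omega$, or of $[0,\infty)\times\Omega$. There is $r>0$ such that \eqref{split} holds in all of $Q$ for every smooth $\psi$ supported in $K$, extended by zero outside $\Omega$. In particular, $P\psi$ is bounded.} To see this, let $\delta=\min_Kd$ and $r=\zeta\delta/2$, with $\zeta$ valid on the time range of $K$. If $d(x)\ge\delta/2$, then $r\le\zeta d(x)$. If $d(x)<\delta/2$, or if $t$ is outside that time range, then $\psi$ vanishes on $B_r(x)$ and both sides of \eqref{split} equal $-J_r\psi$.

\subsection{Test functions}\label{tests}
To check that $u$ is a subsolution, it suffices to use test functions with $\|\psi\|\le\|u\|+2$. Indeed, let $\gamma$ be smooth and nondecreasing, with $\gamma(a)=a$ for $a\le\|u\|+1$ and $\gamma(a)\le\min\{a,\|u\|+2\}$ for all $a$. If $\psi$ touches $u$ from above at $X$, then so does $\gamma\circ\psi$, and $-\infty\le P\psi(X)\le P(\gamma\circ\psi)(X)$.

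Directly from \eqref{op}, we also have
\begin{equation}\label{max}
P\psi(X)\ge h(X)\psi(X)\quad\text{if $\psi\in C^2(Q)$ has a global maximum at $X$.}
\end{equation}
In particular, bounded classical subsolutions are viscosity subsolutions.

\subsection{Smooth approximate solutions}
In this subsection, $Q=\Omega$ or $Q=Q_\infty$. Let $b=1$ in the first case and $b=1+\sqrt t$ in the second. We measure errors with the weight $w=Pb$, so that
\[
w=h\qquad\text{or}\qquad w=\frac1{2\sqrt t}+(1+\sqrt t)h,
\]
respectively. Call $f\in C(Q)$ \emph{admissible} if $|f|\le Cd^{\eta-2s}$ for some $\eta\in(0,2s)$. Bounded continuous functions are admissible. If $f$ is admissible, then $f/w\in C_0(Q)$. This is because $|f|/w\le Cd^\eta/b$ and, in the parabolic case, also $|f|/w\le C\sqrt t\,d^{\eta-2s}$.

\begin{lemma}[Dense range]\label{density}
For every admissible $f$ and every $n\ge1$, there is $\varphi\in C_c^\infty(Q)$ such that $|P\varphi-f|\le w/n$ in $Q$.
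\end{lemma}

\begin{proof}
By (a) and (b), the functions $P\varphi/w$ with $\varphi\in C_c^\infty(Q)$ form a subspace of $C_0(Q)$. We claim that it is dense. By the Hahn--Banach and Riesz theorems, it suffices to show that a signed measure $\nu$ on $Q$ vanishes if
\begin{equation}\label{ann}
\int w\,d|\nu|<\infty\qquad\text{and}\qquad\int P\varphi\,d\nu=0\quad\text{for all }\varphi\in C_c^\infty(Q).
\end{equation}
Since $w\ge h\ge\alpha D^{-2s}$, such a measure is finite and $h\in L^1(|\nu|)$. We extend $\nu$ by zero to the whole space.

\smallskip
\textbf{Step 1.} We show that
\begin{equation}\label{abs}
\int P\chi\,d|\nu|\le0\qquad\text{for all }0\le\chi\in C_c^\infty(Q).
\end{equation}
Let $K\subset Q$ be a compact neighborhood of the support of $\chi$. Take $r$ from (b) and let $M=\sup_K(h+J_r1)$. On smooth functions supported in $K$, we have $P=S-R$, where
\[
S=\partial_t+A_r+M,\qquad R\psi=(M-h-J_r1)\psi+J_r\psi.
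\]
On such functions, $R$ preserves order and is bounded for the supremum norm. Put $S^*=-\partial_t+A_r+M$. In the elliptic case, all time derivatives are omitted.

Every smooth function $g$ satisfies Kato's inequality
\begin{equation}\label{kato}
\int|g|\,S\chi\,dX\le\int\chi\,\sgn(g)\,S^*g\,dX.
\end{equation}
For the time derivative, this is an equality, since $\sgn(g)\partial_tg=\partial_t|g|$ almost everywhere. For $A_r$, start from
\[
2|g(x)|-|g(x+z)|-|g(x-z)|\le\sgn(g(x))\big(2g(x)-g(x+z)-g(x-z)\big).
\]
Multiply by $\chi$, integrate in $X$, and move the translations on the left onto $\chi$. Integration against $\frac12k(z)\,dz$ over $B_r$ then gives the required inequality.

Let $\rho_\eps\ge0$ be an even mollifier supported in the ball of radius $\eps$. Set
\[
g_\eps=\rho_\eps*\nu,\qquad \varphi=\rho_\eps*(\chi\sgn g_\eps).
\]
Then $\varphi$ is smooth and $|\varphi|\le\rho_\eps*\chi$, and both of these functions are supported in $K$ for small $\eps$. Since $(S^*\rho_\eps)(-X)=(S\rho_\eps)(X)$, Fubini's theorem shows that the right-hand side of \eqref{kato} with $g=g_\eps$ equals $\int S\varphi\,d\nu$. Hence, by \eqref{ann},
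\begin{equation}\label{chain}
\int|g_\eps|\,S\chi\,dX\le\int S\varphi\,d\nu=\int R\varphi\,d\nu\le\int R(\rho_\eps*\chi)\,d|\nu|.
\end{equation}
The function $\rho_\eps*|\nu|-|g_\eps|$ is nonnegative. Its integral $|\nu|(Q)-\|g_\eps\|_{L^1}$ tends to zero as $\eps\to0$, by weak lower semicontinuity of the total variation. Since $S\chi$ is continuous with compact support, the left-hand side of \eqref{chain} therefore tends to $\int S\chi\,d|\nu|$. The right-hand side tends to $\int R\chi\,d|\nu|$. This proves \eqref{abs}.

\smallskip
\textbf{Step 2.} We let $\chi$ tend to $1$. Define $\chi_j\in C_c^\infty(\Omega)$ by mollifying the indicator of $\{x\in\Omega:d(x)>2/j\}$ at scale $1/j$. Then $0\le\chi_j\le1$, $\chi_j=1$ on $\{d>3/j\}$, and $|\nabla^2\chi_j|\le Cj^2$. It follows that $|\nabla^2\chi_j|\le Cd^{-2}$, uniformly in $j$. Using \eqref{bounds} and \eqref{split} with $r=\zeta d(x)$, we get
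\[
|L\chi_j|\le Ch,\qquad L\chi_j\to h\quad\text{pointwise.}
\]
In the elliptic case, \eqref{abs} and dominated convergence give $\int h\,d|\nu|\le0$, so $\nu=0$.

In the parabolic case, take $\chi=\theta(t)\chi_j(x)$ with $0\le\theta\in C_c^\infty(0,\infty)$. The same argument gives $\int(\theta'+h\theta)\,d|\nu|\le0$. Choosing $\theta=1$ on $[1/i,i]$ and $\theta'\ge-1/i$ everywhere, we obtain
\[
\int_{[1/i,i]\times\Omega}h\,d|\nu|\le\frac{|\nu|(Q)}{i}.
\]
Letting $i\to\infty$, we again find $\nu=0$.
\end{proof}

\section{Existence and uniqueness}

The following barriers play no role in existence or uniqueness. They provide the rate of decay at the boundary.

\begin{lemma}[Barriers]\label{barrier}
There is $\eta_0\in(0,s]$ such that, for all $\eta\in(0,\eta_0]$ and $p\in\partial\Omega$, the function $\ell_p(x)=|x-p|^\eta$ satisfies $L\ell_p\ge\frac\alpha2d^{\eta-2s}$ in $\Omega$.
\end{lemma}

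\begin{proof}
Fix $x\in\Omega$ and write $d=d(x)\le|x-p|$. We have $|\nabla^2\ell_p|\le C\eta\,\ell_p(x)d^{-2}$ on $B_{\zeta d}(x)$, and $\ell_p(x+z)\le\ell_p(x)(1+|z|/d)^\eta$ for all $z$. Thus \eqref{bounds} and \eqref{split}, with $r=\zeta d$, give
\[
L\ell_p(x)\ge\frac{\ell_p(x)}{d^{2s}}\left(\alpha-C\eta-\int_{|z|\ge\zeta}\frac{(1+|z|)^\eta-1}{|z|^{N+2s}}\,dz\right).
\]
The bracket tends to $\alpha$ as $\eta\to0$, by dominated convergence, and $\ell_p(x)\ge d^\eta$.
\end{proof}

\begin{lemma}[Comparison with smooth functions]\label{comp}
Let $u,\psi\in C(Q\cup\Gamma)$ satisfy $u\le\psi$ on $\Gamma$. Assume that $u$ is a viscosity subsolution of $Pu=f$, and that $\psi\in C^2(Q)$ is bounded below and satisfies $P\psi\ge f$. Then $u\le\psi$ in $Q$.
\end{lemma}

\begin{proof}
If $u-\psi$ has a positive maximum $m$, this is attained at some $X\in Q$. Then $\psi+m$ touches $u$ from above at $X$, so $f(X)\ge P\psi(X)+h(X)m>f(X)$, which is absurd. This settles the elliptic case. In the parabolic case, first add to $\psi$ the function $\delta/(T-t)$, or $\delta t$ if $T=\infty$. The hypotheses are preserved, and a positive supremum of $u-\psi$ would now be attained. Then let $\delta\downarrow0$.
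\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T4}]
There are bounded smooth functions $\varphi_n$ on $\Ob$, or on $[0,\infty)\times\Ob$, which differ from the boundary and initial data by at most $1/n$ and satisfy
\begin{equation}\label{approx}
|P\varphi_n-f|\le Pb/n.
\end{equation}
In the elliptic case, Lemma \ref{density} gives such $\varphi_n\in C_c^\infty(\Omega)$. In the parabolic case, choose $\psi_n\in C_c^\infty([0,\infty)\times\Omega)$ with $\|\psi_n(0,\cdot)-u_0\|\le1/n$. Apply Lemma \ref{density} to the admissible function $f-P\psi_n$, and add $\psi_n$ to the result.

\smallskip
\textbf{Step 1: uniqueness.} Let $u$ be a viscosity solution. Lemma \ref{comp}, applied to $\pm u$ and $\pm\varphi_n+b/n$, gives
\begin{equation}\label{rate}
|u-\varphi_n|\le b/n.
\end{equation}
Hence $u=\lim_n\varphi_n$.

\smallskip
\textbf{Step 2: existence.} The same lemma gives
\[
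|\varphi_n-\varphi_m|\le\Big(\frac1n+\frac1m\Big)b,\qquad |\varphi_n|\le\|f/h\|+\|u_0\|+\frac bn,
\]
where $\|u_0\|$ is omitted in the elliptic case. Thus $\varphi_n$ converges to a bounded function $u\in C(Q\cup\Gamma)$, which takes the prescribed values on $\Gamma$ and satisfies \eqref{rate}.

Let a bounded $\psi\in C^2(Q)$ touch $u$ from above at $X_0$. Fix $\delta>0$ and put $q(X)=|X-X_0|^2$. By \eqref{rate}, the function $\varphi_n-\psi-\delta q$ is at most $b/n-\delta q$ in $Q$, and at least $-b(X_0)/n$ at $X_0$. Since $b\le C(1+q)$, for large $n$ it has a global maximum $m_n\to0$ at a point $X_n\to X_0$. By \eqref{max} and \eqref{approx},
\[
P(\psi+\delta q)(X_n)+h(X_n)m_n\le P\varphi_n(X_n)\le f(X_n)+w(X_n)/n.
\]
Let $n\to\infty$, using (a) of Subsection \ref{splitting}, and then let $\delta\to0$. We obtain $P\psi(X_0)\le f(X_0)$. So $u$ is a subsolution and, after a change of signs, a supersolution.

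\smallskip
\textbf{Step 3: decay in the elliptic case.} Suppose that $0<\eta\le\eta_0$ and $|f|\le\Lambda d^{\eta-2s}$. Lemmas \ref{barrier} and \ref{comp} give $|u|\le(2\Lambda/\alpha)\ell_p$ for every $p\in\partial\Omega$. Minimizing over $p$ yields
\begin{equation}\label{bdry}
|u|\le(2\Lambda/\alpha)\,d^\eta.
\end{equation}
By \eqref{F}, this applies to every $\eta\le\min\{\eta_0,\eta_f\}$ with a suitable $\Lambda$.
\end{proof}

\section{The eigenvalue problem}

From now on, $\Omega$ is connected. For admissible $f$, let $Gf\in C_0(\Omega)$ be the solution of \eqref{ell}. The map $G$ is linear, since a linear combination of approximate solutions is again an approximate solution. It preserves order, by Lemma \ref{comp} with $\psi=0$, and it is bounded on $C(\Ob)$ by \eqref{bdry}. Problem \eqref{eig} is equivalent to
\begin{equation}\label{fixed}
u=\lambda Gu+Gf,\qquad u\in C(\Ob).
\end{equation}

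\begin{lemma}[Strong maximum principle]\label{strong}
If $f$ is admissible and $0\le f\not\equiv0$, then $Gf>0$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $u=Gf\ge0$ vanish at $x\in\Omega$. Then $u$ vanishes on the open set $x+(\Sigma\cap B_{\zeta d(x)})\subset\Omega(x)$. Otherwise, there would be a nonzero smooth $\psi$ supported in this set with $0\le\psi\le u$, and we would get $0\le f(x)\le L\psi(x)<0$.

The set $V=\Sigma\cap B_{\zeta d(x)/2}$ is open, symmetric, and nonempty, and $d\ge d(x)/2$ on $x+V$. Applying the previous observation twice, we find $u=0$ on $x+V+V$, which is a neighborhood of $x$. By connectedness, $u\equiv0$. Testing with $\psi=0$ now gives $f\equiv0$, a contradiction.
\end{proof}

\begin{lemma}[Compactness]\label{compact}
The operator $G$ is compact on $C(\Ob)$.
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem, it suffices to show that the functions $Gf$ with $\|f\|\le\alpha D^{-2s}/2$ are equicontinuous at each $x_0\in\Ob$. At boundary points, this follows from \eqref{bdry}, so let $x_0\in\Omega$. By \eqref{approx} and \eqref{rate}, these functions are uniform limits of functions $\varphi\in C_c^\infty(\Omega)$ with $|L\varphi|\le h$. It is therefore enough to consider such $\varphi$. Lemma \ref{comp} gives $|\varphi|\le1$.

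Put $a=d(x_0)/4$ and $r=2\zeta a$. Below, $C$ depends only on $x_0$ and on the operator. By \eqref{bounds} and \eqref{split}, we have $|A_r\varphi(x)|\le C$ for $|x-x_0|\le2a$. For $e\in\R^N$ with $|e|\le a$, set
\[
v=\varphi(\cdot+e)-\varphi,\qquad q(x)=4|x-x_0|^2/a^2,
\]
and let $y$ be a maximum point of $v-q$ on $\R^N$. Then $v(y)\ge v(x_0)+q(y)$. Since $|v|\le2$, this forces $|y-x_0|\le a$, and so $A_rv(y)\le C$. For $0<\eps<r$, maximality also gives $A_\eps v(y)\ge A_\eps q(y)\ge-C$. With $k_\eps=k\one_{B_r\setminus B_\eps}$, we deduce
\[
\|k_\eps\|_{L^1}\,v(y)-(k_\eps*v)(y)=A_rv(y)-A_\eps v(y)\le C.
\]
Now $v(x_0)\le v(y)$ and $k_\eps*v=(k_\eps(\cdot+e)-k_\eps)*\varphi$. Applying the same argument to $-\varphi$, we arrive at
\[
|\varphi(x_0+e)-\varphi(x_0)|\le\frac{C+\|k_\eps(\cdot+e)-k_\eps\|_{L^1}}{\|k_\eps\|_{L^1}}.
\]
By \eqref{Sigma}, $\|k_\eps\|_{L^1}\to\infty$ as $\eps\to0$. The right-hand side does not depend on $\varphi$, and it is as small as we wish if we choose first $\eps$ and then $|e|$ small.
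\end{proof}

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T3}]
Let $\lb>0$ be the radius of convergence of $\sum_n\lambda^n\|G^n\|$, with operator norms taken on $C(\Ob)$. If $g\in C_c(\Omega)$ and $0\le g\not\equiv0$, Lemma \ref{strong} gives $Gg\ge cg$ for some $c>0$. Hence $\|G^n\|\ge c^n$ and $\lb<\infty$.

\smallskip
\textbf{Step 1: solvability for $\lambda<\lb$.} For $0\le\lambda<\lb$, equation \eqref{fixed} has the unique solution
\[
G_\lambda f=\sum_{n\ge0}\lambda^nG^{n+1}f,
\]
which is positive in $\Omega$ if $0\le f\not\equiv0$. For $\lambda<0$, the function $h-\lambda$ satisfies \eqref{H} with a larger $\beta$. Unique solvability and positivity then follow from Theorem \ref{T1} and Lemma \ref{strong}.

\smallskip
\textbf{Step 2: an eigenfunction and an eigenmeasure.} For $0\le\lambda<\lb$, let $v_\lambda=G_\lambda1$ and $M_\lambda=\max v_\lambda=v_\lambda(x_\lambda)$. We have $v_\lambda\ge G1$ and
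\[
v_\lambda=G(\lambda v_\lambda+1)\ge(\lambda+1/M_\lambda)\,Gv_\lambda.
\]
Since $G$ preserves order, it follows that
\[
\|G^{n+1}\|=\|G^{n+1}1\|\le\|G^nv_\lambda\|\le(\lambda+1/M_\lambda)^{-n}M_\lambda.
\]
Thus $\lambda+1/M_\lambda\le\lb$, and $M_\lambda\to\infty$ as $\lambda\uparrow\lb$. By Lemma \ref{compact}, along a sequence $\lambda\uparrow\lb$ the functions $v_\lambda/M_\lambda$ converge uniformly to some $\phi\ge0$, with $\|\phi\|=1$ and $\phi=\lb G\phi$. By Lemma \ref{strong}, $\phi>0$ in $\Omega$.

The functionals $g\mapsto(G_\lambda g)(x_\lambda)/M_\lambda$ are probability measures on $\Ob$. Along a subsequence, they converge weakly to a probability measure $\mu$. The identity $G_\lambda g=Gg+\lambda G_\lambda Gg$ gives, in the limit,
\begin{equation}\label{mu}
\int g\,d\mu=\lb\int Gg\,d\mu\qquad\text{for all }g\in C(\Ob).
\end{equation}
Taking $g=1$ shows that $\mu(\Omega)>0$, because $G1$ vanishes on $\partial\Omega$.

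\smallskip
\textbf{Step 3: characterization of $\lb$.} Let $u$ solve \eqref{fixed} with $f\ge0$, and assume $u>0$ in $\Omega$. Then $\int u\,d\mu>0$, and \eqref{mu} gives
\[
(1-\lambda/\lb)\int u\,d\mu=\int Gf\,d\mu.
\]
If $f\equiv0$, this forces $\lambda=\lb$. If $f\not\equiv0$, it forces $\lambda<\lb$, by Lemma \ref{strong}. Together with Step 1, this proves $E_f=(-\infty,\lb)$.

\smallskip
\textbf{Step 4: simplicity.} Let $u=\lb Gu$. After subtracting a multiple of $\phi$, we may assume that $u(x_0)=0$ for some $x_0\in\Omega$. The function $g=\lb G|u|-|u|$ is nonnegative. Two applications of \eqref{mu} give $\lb\int Gg\,d\mu=\int g\,d\mu=0$, so $g\equiv0$ by Lemma \ref{strong}. In particular, $(G|u|)(x_0)=0$, and the same lemma gives $u\equiv0$.
\end{proof}

\section{Asymptotic analysis}\label{asym}

It remains to compare the parabolic solution with a smooth supersolution built from stationary ones.

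\begin{proof}[Proof of Theorem \ref{T5}]
Here $f$ and $h$ without arguments denote the stationary data. We may assume that \eqref{loc} and \eqref{P2} hold with the same $\zeta$. Let $\eta=\min\{\eta_0,\eta_f,\eta_1,\eta_2\}$.

In \eqref{split} with $r=\zeta d(x)$, the operators $L_t$ and $L$ have the same singular part $A_r$. Hence, for bounded $\psi$ of class $C^2$, assumption \eqref{decay} gives
\begin{align*}
|L_t\psi-L\psi|&\le\|\psi\|\left(|h(t,x)-h(x)|+\frac{2|\Omega(t,x)\triangle\Omega(x)|}{(\zeta d)^{N+2s}}\right)\\
&\le C\|\psi\|\,d^{\eta-2s}e^{-\lambda t}.
\end{align*}
By its construction, $u$ solves \eqref{par} in every $Q_T$. By Subsection \ref{tests}, only test functions with $\|\psi\|\le\|u\|+2$ need to be considered. Therefore $u$ is a viscosity subsolution of
\begin{equation}\label{frozen}
(\partial_t+L)u=f+C_*d^{\eta-2s}e^{-\lambda t}\quad\text{in }Q_T,
\end{equation}
with $C_*$ independent of $T$.

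By Theorem \ref{T3}, the equation $Lg=\lambda g+|\lambda|D^\eta$ has a solution $g\ge0$ vanishing on $\partial\Omega$. By \eqref{bdry}, $g+|v|\le Cd^\eta$. Choose $\Lambda\ge2C_*/\alpha$ such that $|u_0-v|\le\Lambda d^\eta$. Let $v_n,g_n\in C_c^\infty(\Omega)$ approximate $v=Gf$ and $g=G(\lambda g+|\lambda|D^\eta)$ as in \eqref{approx} and \eqref{rate}. For $p\in\partial\Omega$, we have $d^\eta\le\ell_p\le D^\eta$, so Lemma \ref{barrier} gives
\[
(L-\lambda)(\ell_p+g_n)\ge\frac\alpha2d^{\eta-2s}-\frac{h+|\lambda|}n.
\]

Fix $T<\infty$ and consider
\[
\Psi_n=v_n+\Lambda e^{-\lambda t}(\ell_p+g_n)+c_T/n.
\]
Since $L1=h\ge\alpha D^{-2s}$, a large constant $c_T$, independent of $n$, absorbs all the errors of order $1/n$. Then $\Psi_n$ is a classical supersolution of \eqref{frozen}, and $\Psi_n\ge u$ on $\Gamma$. Lemma \ref{comp}, applied to the operator $\partial_t+L$, gives $u\le\Psi_n$ in $Q_T$. Letting $n\to\infty$ and minimizing over $p$, we obtain
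\[
u-v\le\Lambda e^{-\lambda t}(d^\eta+g)\le Cd^\eta e^{-\lambda t}\quad\text{in }Q_T,
\]
with $C$ independent of $T$. The same argument applied to $-u$ and $-v$ gives the lower bound.
\end{proof}

\end{document}
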